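\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\boF}{\mathcal{F}}
\newcommand{\boG}{\mathcal{G}}
\newcommand{\boN}{\mathcal{N}}
\newcommand{\boP}{\mathcal{P}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A short proof of the limit theorems\\ in the stadium billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

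\maketitle

\begin{abstract}
B\'alint and Gou\"ezel showed that the Birkhoff sums of a typical H\"older
observable in the stadium billiard are asymptotically Gaussian under the
normalization $\sqrt{n\log n}$. We give a short proof, with the same
hypotheses and the same explicit variance. It rests on one estimate: given
the whole past, the expected number of bounces in the next crossing of the
table is $\frac34\log 3$ times the number in the last one, up to an error
with more than two moments. The argument also gives the functional form of
the theorem, and the usual central limit theorem for the remaining
observables.
\end{abstract}

\section*{Introduction}

A trajectory of the stadium billiard alternates between chaotic motion and
long series of almost perpendicular bounces between the two flat walls.
Bunimovich \cite{Bun79} proved that the system is hyperbolic and ergodic.
Markarian \cite{Mar04} and Chernov--Zhang \cite{CZ05} obtained polynomial
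bounds on its correlations, by showing that an induced map has a Young tower
with exponential tails. Starting from this tower, B\'alint and Gou\"ezel
\cite{BG06} determined the limit law of the Birkhoff sums of any H\"older
observable of zero mean. If its average $I$ over the perpendicular
trajectories is nonzero, the right normalization is $\sqrt{cn\log n}$ for an
explicit $c$ (Theorem~\ref{main}). Otherwise it is $\sqrt n$
(Theorem~\ref{main2}). The purpose of this article is to prove these
theorems in a simpler way.

The difficulty is that long series of bounces come in clusters: a series of
length $n$ is followed by one of length roughly between $n/3$ and $3n$. In
\cite{BG06}, a spectral perturbation argument on the tower reduces the problem
to an integral, which is then evaluated by following a whole cluster, with
stopping times, a growth lemma and an induction over scales. For billiards
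with cusps, B\'alint, Chernov and Dolgopyat \cite{BCD11} developed another
method, based on truncation, moment estimates and blocks. Lima, Matheus and
Melbourne \cite{LMM25} have recently deduced the functional form of
Theorem~\ref{main} from the limit theorem of \cite{BG06}, which they use as
an input.

The work closest to ours is the preprint \cite{MZ17} of Mohr and Zhang. They
treat several billiards, including the stadium, through a relation
$E(X_k\mid\text{past})=\kappa X_{k-1}+\text{error}$ and the martingale central
limit theorem. We use this idea, which explains the factor
$(1+\kappa)/(1-\kappa)$ in the variance. Their criterion concerns arrays of
truncated variables, and has covariance bounds for two error processes among
its hypotheses. Moreover, the convergence in probability of the quadratic
variation is inferred there from the convergence of its expectation. This
step needs an argument, which is Lemma~\ref{lem:lln} below.

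Our proof has a probabilistic part and a geometric part. The first one,
Theorem~\ref{thm:abstract}, shows that all one has to know about the error is
that it belongs to $L^q$ for some $q>2$. Gordin's method \cite{Gor69} then
writes the induced observable, without truncation, as a stationary martingale
difference plus a coboundary. The second one, Proposition~\ref{prop:key},
proves this $L^q$ bound. In suitable coordinates the induced map is a product
of two positive shears, so that expansion and distortion can be read from a
two-term recurrence, and short unstable curves are controlled by the
invariance of the measure alone. At no point do we follow a cluster to its
end.

We import ergodicity and the tower of \cite{Mar04,CZ05}, as \cite{BG06} does,
together with Young's theorem on decay of correlations and the martingale
central limit theorem. The tower appears only in
Paragraph~\ref{par:mixing}. No statement from \cite{BG06}, \cite{BCD11},
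\cite{LMM25} or \cite{MZ17} is used.

Section~\ref{sec:results} contains the statements, and
Section~\ref{sec:background} describes the induced map. The probabilistic part
is Section~\ref{sec:abstract} and the geometric part is
Section~\ref{sec:key}. They are combined in Section~\ref{sec:proof}.

\section{Results}
\label{sec:results}

Fix $\ell>0$. The stadium is the union of the rectangle
$[-\ell/2,\ell/2]\times[-1,1]$ and of two half discs of radius $1$, the
\emph{caps}, whose diameters are the vertical sides of the rectangle. A
collision is described by its arclength position $r$ on the boundary and its
angle $\theta\in(-\pi/2,\pi/2)$ with the normal. The billiard map $T_0$ acts
on the space $X_0$ of collisions and preserves the ergodic probability measure
\[
  {\rm d}\mu_0=\frac{\cos\theta\dd r\dd\theta}{4(\pi+\ell)} .
\]
Let $\Gamma$ be the union of the two horizontal segments. For
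$f_0:X_0\to\R$, put
\[
  I=\frac1{2\ell}\int_\Gamma f_0(r,0)\dd r .
\]

\begin{thm}
\label{main}
Assume that $f_0$ is H\"older continuous, that $\int f_0\dd\mu_0=0$ and that
$I\neq0$. Then, in distribution with respect to $\mu_0$,
\[
  \frac{\sum_{k=0}^{n-1}f_0\circ T_0^k}{\sqrt{cn\log n}}\to\boN(0,1),
  \qquad\text{where}\quad
  c=\frac{4+3\log3}{4-3\log3}\cdot\frac{\ell^2I^2}{4(\pi+\ell)} .
\]
Moreover, the process
$s\mapsto(cn\log n)^{-1/2}\sum_{k<\lfloor ns\rfloor}f_0\circ T_0^k$ converges
in distribution in $D[0,1]$ to a standard Brownian motion.
\end{thm}

\begin{thm}
\label{main2}
Assume that $f_0$ is H\"older continuous, that $\int f_0\dd\mu_0=0$ and that
$I=0$. Then $n^{-1/2}\sum_{k=0}^{n-1}f_0\circ T_0^k\to\boN(0,\sigma^2)$ for
some $\sigma^2\geq0$.
\end{thm}

The last assertion of Theorem~\ref{main} is in \cite{LMM25}, and the others
are the main results of \cite{BG06}.

In the estimates on the billiard, the constants $C$ and those implied by
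$O(\cdot)$ and $\asymp$ depend only on $\ell$ and $f_0$. Sets of measure zero
are ignored.

\section{Background on the induced map}
\label{sec:background}

\subsection{The induced map as a product of two shears}
\label{par:shears}

We observe the particle when it crosses the diameter of a cap. (This section,
and a coding like the one below, were used by Tanner \cite{Tan97} in a
semiclassical study of the stadium.) If the particle crosses at height $y$
while moving to the right with velocity $(\cos\alpha,\sin\alpha)$, we record
$\alpha$ and $p=y\cos\alpha$. If it moves to the left, we first rotate the
table by $\pi$. In both cases $-p$ is the angular momentum about the center of
the cap, and $(\alpha,p)$ belongs to
\[
  \Omega=\{(\alpha,p)\ :\ |\alpha|<\pi/2,\ |p|<\cos\alpha\},
\]
a domain of area $4$. Let $X$ be the set of entries into a cap. It consists of
two copies of $\Omega$, and we give it the probability measure
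${\rm d}\mu=\frac18\dd\alpha\dd p$. Let $T:X\to X$ send an entry to the next
one. We compute $T$ in two steps.

\emph{The cap.} Here $p$ is conserved, and each reflection turns the velocity
by $\pi+2\arcsin p$. The $k$-th collision has
\begin{equation}
\label{eq:arc}
  \text{polar angle }\ \alpha+(2k-1)\arcsin p+(k-1)\pi,
  \qquad \theta=\pm\arcsin p,
\end{equation}
where the sign depends only on the orientation convention. The chord that
follows it meets the diameter if and only if
$|\cos(\alpha+2k\arcsin p)|>|p|$. The number $j$ of collisions in the cap is
the first $k\geq1$ with this property. The exit point is $(\beta,p)\in\Omega$,
where
\begin{equation}
\label{eq:cap}
  \beta=\alpha+2j\arcsin p-i\pi\qquad\text{for some } i\in\Z .
\end{equation}

\emph{The rectangle.} Unfold the reflections in the flat walls. The particle
reaches the other diameter at the unfolded height $p/\cos\beta+\ell\tan\beta$,
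which lies in $(2m-1,2m+1)$ for some $m\in\Z$. It has then bounced $R=|m|$
times, and
\begin{equation}
\label{eq:flight}
  T(\alpha,p)=(-1)^m\,(\beta,\ p+\ell\sin\beta-2m\cos\beta),
  \qquad |\ell\tan\beta-2m|<2 .
\end{equation}

Both steps are invertible and preserve area. We identify an entry with the
collision that follows it, so that $X\subset X_0$. Then $T$ is the first
return map of $T_0$ to $X$, with return time $\phi=j+R$. In particular, it is
ergodic. By \eqref{eq:arc} we have
${\rm d}\alpha\dd p=\cos\theta\dd r\dd\theta$, whence\footnote{The first arXiv
version of \cite{BG06} uses another value for $\mu_0(X)$. This normalization
cancels in the constant $c$.}
\begin{equation}
\label{eq:muX}
  \mu_0(X)=\frac2{\pi+\ell}.
\end{equation}

The \emph{symbol} $\omega(x)$ of $x\in X$ consists of the cap that $x$ enters
and of the integers $j,i,m$. We write $\omega_k=\omega\circ T^k$, we let
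$\boF_k^l$ be the $\sigma$-algebra generated by $\omega_k,\dots,\omega_l$, and
we call $\boP=\boF_{-\infty}^{-1}$ the \emph{past}.

Call $x$ \emph{regular} if its trajectory up to $Tx$ avoids the four endpoints
of the diameters. The regular points form an open set, on which $\omega$ is
locally constant. A moving point $x$ can cease to be regular only when one of
the three crossings $x$, $(\beta,p)$, $Tx$ tends to $\partial\Omega$. Indeed,
the collisions in a cap are ordered along the semicircle, and the bounces are
ordered along the rectangle. If one of them tends to an endpoint, then so does
the first or the last of its series, and the adjacent crossing tends to
$\partial\Omega$.

Up to the sign $(-1)^m$, the derivative of $T$ is
\begin{equation}
\label{eq:DT}
  \begin{pmatrix}1&0\\L&1\end{pmatrix}
  \begin{pmatrix}1&A\\0&1\end{pmatrix},
  \qquad A=\frac{2j}{\sqrt{1-p^2}},\qquad L=\ell\cos\beta+2m\sin\beta .
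\end{equation}

\begin{lem}
\label{lem:AL}
We have $A\geq2$, $|\partial_p\log A|\leq A$ and $\mu(j>t)=O(t^{-3})$.
Moreover, there is $c_0>0$ such that $L\geq c_0/\cos\beta$ and
$|\partial_\beta\log L|\leq2/\ell$ whenever $|\ell\tan\beta-2m|<2$.
\end{lem}

\begin{proof}
Let $\gamma=\arccos|p|$. The $j$ collisions are spaced by $2\gamma$ along the
semicircle, and one more step at either end leads out of it. Hence
$2\gamma(j-1)\leq\pi\leq2\gamma(j+1)$. The second inequality gives
$\sqrt{1-p^2}=\sin\gamma\geq2\gamma/\pi\geq1/(2j)$, so that
$|\partial_p\log A|\leq1/(1-p^2)\leq A$. The first one gives the tail of $j$,
since $|\alpha|<\gamma$ and $1-|p|\leq\gamma^2/2$.

If $|\ell\tan\beta-2m|<2$, then $m\sin\beta\geq0$, so $L\geq\ell\cos\beta$.
Also
\[
  L\cos\beta=\ell+(2m-\ell\tan\beta)\sin\beta\cos\beta\geq\ell-2\cos\beta .
\]
Thus $L\cos\beta\geq\max(\ell\cos^2\beta,\ \ell-2\cos\beta)\geq c_0$. Finally,
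$|\partial_\beta L|=|2m-\ell\tan\beta|\cos\beta\leq2L/\ell$.
\end{proof}

Hyperbolicity now comes from positivity, as in Wojtkowski's cone method
\cite{Woj86}. Put $\Lambda=\min(3,1+c_0)>1$. Any product of two shears as in
\eqref{eq:DT}, with $A\geq2$ and $L\geq c_0$, has the following property.
\begin{itemize}
\item[(H)] It preserves the cone $\{(u,v):uv\geq0\}$, where it multiplies the
norm $|u|+|v|$ by at least $\Lambda$. Its inverse does the same on the cone
$\{uv\leq0\}$.
\end{itemize}

\subsection{Long series of bounces}

Define two functions $U,Y$ on $X$, and a bounded Lipschitz function $a$ on
$\R$, by
\[
  U=\frac{\ell}{2\cos\alpha},\qquad Y=\frac{p\,\sgn\alpha}{\cos\alpha},
  \qquad a(y)=\frac1{\max(1-2y,\ 4y-1)} .
\]
Under $\mu$, the variable $Y$ is uniform on $(-1,1)$ and independent of
$\alpha$, whose density is $\frac12\cos\alpha$. Hence
$\mu(U>t)\sim\ell^2/(8t^2)$. Each of the two affine branches of $1/a$ on
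$[-1,1]$ has image $[1/3,3]$, so $1/a(Y)$ is uniform on this interval.
Therefore
\begin{equation}
\label{eq:kappa}
  \kappa:=\int a(Y)\dd\mu=\frac34\log3<1,\qquad\int a(Y)^2\dd\mu=1 .
\end{equation}
The next lemma is a pointwise form of the transition probabilities found in
\cite{BG06}.

\begin{lem}
\label{lem:corner}
We have $R=U\circ T+O(1)$ and $U\circ T=a(Y)U+O(1)$. In particular,
$\cos\alpha\asymp\cos\beta$.
\end{lem}

\begin{proof}
Since $U\circ T=\ell/(2\cos\beta)$, the first estimate follows from
\eqref{eq:flight}. For the second one, we may assume by symmetry that
$\alpha>0$. Put $\psi=\pi/2-\alpha$ and $\delta=\arcsin p$, so that
$|\delta|<\psi$, and suppose first that $\psi<\pi/10$. For $k=1,2$, the exit
condition $|\cos(\alpha+2k\delta)|>|p|$ reads $|\psi-2k\delta|>|\delta|$.
Hence $j=1$ if $\delta<\psi/3$, and $j=2$ if $\delta>\psi/3$. In both cases,
\[
  \pi/2-|\beta|=\max(\psi-2\delta,\ 4\delta-\psi)\in[\psi/3,3\psi].
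\]
As $\delta=Y\psi+O(\psi^3)$, we get $\cos\alpha/\cos\beta=a(Y)+O(\psi^2)$,
which gives the estimate. If $\psi\geq\pi/10$, the same computation for the
reversed trajectory shows that $\pi/2-|\beta|\geq\pi/30$. Then $U$ and
$U\circ T$ are both bounded.
\end{proof}

\begin{cor}
\label{cor:tails}
We have $\mu(R>t)=O(t^{-2})$. The function $Z=R-\kappa R\circ T^{-1}$
satisfies
\begin{equation}
\label{eq:Z}
  Z=(a(Y)-\kappa)\,U+O(1),\qquad
  \mu(|Z|>t)\sim\frac{(1-\kappa^2)\ell^2}{8t^2} .
\end{equation}
\end{cor}

\begin{proof}
Only the tail of $Z$ is not immediate from Lemma~\ref{lem:corner}. By
independence and dominated convergence, $t^2\mu(|a(Y)-\kappa|U>t)$ tends to
$\frac{\ell^2}8\int(a(Y)-\kappa)^2\dd\mu$. This integral is $1-\kappa^2$ by
\eqref{eq:kappa}, and a bounded error does not change the limit.
\end{proof}

\subsection{Mixing of the symbols}
\label{par:mixing}

By \cite{Mar04,CZ05}, which rely on \cite{Che99}, the map $T$ has a Young
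tower \cite{You98} with exponential tails. Each partition element of the tower
projects into one connected component of the set of regular points. After
collapsing the stable leaves, one gets a map $G$ preserving a probability
measure on a space $\Delta$, with a generating partition
$\{\Delta_{k,l}:0\leq k<H_l\}$, such that the following hold.
\begin{itemize}
\item The map $G$ sends $\Delta_{k,l}$ bijectively onto $\Delta_{k+1,l}$ if
$k+1<H_l$, and onto the basis $\bigcup_{l'}\Delta_{0,l'}$ otherwise. The
measure of $\bigcup_l\Delta_{k,l}$ is exponentially small in $k$.
\item The inverse Jacobian $J_n$ of $G^n$ satisfies
$|J_n(y)/J_n(y')-1|\leq C\tau^{s(G^ny,G^ny')}$ if $G^ky$ and $G^ky'$ lie in the
same partition element for $0\leq k\leq n$. Here $\tau<1$, and $s$ is the
separation time.
\item The symbol $\omega$ is a function on $\Delta$, constant on partition
elements, and $(\omega\circ G^k)_{k\geq0}$ has the same law as
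$(\omega_k)_{k\geq0}$.
\end{itemize}
Let $d=\gcd(H_l)$. When $d=1$, Young's theorem \cite[Theorem 3]{You99} gives
$\rho<1$ such that
\begin{equation}
\label{eq:young}
  |\Cov(u,w\circ G^k)|\leq C\rho^k\norm{u}_{\rm Lip}\norm{w}_\infty ,
\end{equation}
where $\norm{u}_{\rm Lip}$ is the supremum norm plus the Lipschitz constant
for the distance $\tau^s$. In general, this applies to $G^d$ on each of the $d$
sets defined by the height modulo $d$. Since $T$ exchanges the two caps, we
have to allow $d>1$. For any function $w$ on $X$, we therefore write
\[
  S_nw=\sum_{k=0}^{n-1}w\circ T^k,\qquad w^*=\frac1dS_dw .
\]

\begin{prop}
\label{prop:mixing}
There is $\rho\in(0,1)$ such that, if $v$ is $\boP$-measurable, $w$ is
$\boF_0^\infty$-measurable and $k\geq0$, then
\begin{equation}
\label{eq:mixing}
  |\Cov(v,w^*\circ T^k)|\leq C\rho^k\norm v_\infty\norm w_\infty .
\end{equation}
\end{prop}

\begin{proof}
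By martingale convergence, we may assume that $v$ is
$\boF_{-n}^{-1}$-measurable for some $n$. We may also assume that $\int w=0$.
View $v'=v\circ T^n$ and $w^*$ as functions on $\Delta$. The covariance equals
$\int u\cdot w^*\circ G^k$, where $u(x)=\sum_{G^ny=x}J_n(y)v'(y)$. The
preimages of two points of the same partition element come in pairs, on which
$v'$ takes equal values. As $\sum_{G^ny=x}J_n(y)=1$, the distortion bound
gives $\norm u_{\rm Lip}\leq C\norm v_\infty$, uniformly in $n$. The function
$w^*$ and its iterates have zero integral on each of the $d$ sets above, so
\eqref{eq:young} for $G^d$ concludes the proof.
\end{proof}

\subsection{The induced observable}

We say that a function $v\in L^{3/2}(\mu)$ is \emph{approximable} if
$\int v=0$ and $\norm{v-E(v\mid\boF_{-n}^n)}_1$ is exponentially small in $n$.
Let $f_0$ be H\"older continuous with zero integral, and put
$f(x)=\sum_{k=0}^{\phi(x)-1}f_0(T_0^kx)$ for $x\in X$.

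\begin{lem}
\label{lem:f}
The function $f$ is approximable, and $f-IR\in L^q$ for some $q\in(2,3)$.
\end{lem}

\begin{proof}
Let $\eta\in(0,1/4]$ be a H\"older exponent of $f_0$. The $k$-th bounce in the
rectangle has angle $\theta=\pm(\pi/2-|\beta|)$. Its horizontal distance
$\xi_k\in[0,\ell]$ from the exit point satisfies
\begin{equation}
\label{eq:flat}
  \xi_k\sin\beta=\pm(2k-1)\cos\beta-p .
\end{equation}
The signs, and the segment which is hit, are determined by $k$ and $\omega$.
For large $R$, these angles are $O(1/R)$, and the bounces on each segment run
from one end to the other with a constant step
$4|\cot\beta|=2\ell/R+O(R^{-2})$. Comparing Riemann sums with integrals, we
get $|f-IR|\leq C(j+R^{1-\eta})$. By the tail bounds for $j$ and $R$, this
belongs to $L^q$ for $q<2/(1-\eta)$. In particular $f\in L^{3/2}$, and
$\int f\dd\mu=0$ by Kac's formula.

Let $x,x'$ have the same symbols $\omega_k$ for $|k|\leq n$. By the mean value
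theorem and Lemma~\ref{lem:AL}, each difference $T^kx-T^kx'$ with $|k|\leq n$
is sent to the next one, up to sign, by a matrix satisfying (H). These
differences are bounded. Iterating forwards or backwards according to the
cone, we see that those with $k=0,1$ are $O(\Lambda^{-n})$. So the values of
$\alpha$, $p$ and $\beta$ at $x$ and $x'$ differ by $O(\Lambda^{-n})$, and by
\eqref{eq:cap} so do those of $j\arcsin p$. By \eqref{eq:arc} and
\eqref{eq:flat}, corresponding collisions are at distance at most
$C\Lambda^{-n}\phi(x)/|\sin\beta(x)|$. Averaging over $x'$, we obtain
\[
  |f-E(f\mid\boF_{-n}^n)|\leq C\Lambda^{-\eta n}\,\phi^{5/4}\,
  |\sin\beta|^{-1/4} .
\]
The right side is integrable, since $\phi^{5/4}\in L^{3/2}$ and
$|\sin\beta|^{-1/4}\in L^3$.
\end{proof}

\section{Limit theorems for stationary sequences}
\label{sec:abstract}

\subsection{The abstract result}

In this section, $T$ is any invertible ergodic map preserving a probability
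measure $\mu$, and $\omega$ is any function with countably many values such
that \eqref{eq:mixing} holds for some $d$. We keep the notations $\boF_k^l$,
$\boP$, $S_n$, $w^*$ and the notion of approximable function. Constants may
depend on all the data.

\begin{thm}
\label{thm:abstract}
Let $R$ be a function of $\omega_0$ with $\mu(|R|>t)=O(t^{-2})$, let
$\kappa\in(0,1)$, and put $Z=R-\kappa R\circ T^{-1}$. Let $f$ be approximable.
Assume that, for some $b>0$, $q>2$ and $I\in\R$,
\[
  \mu(|Z|>t)\sim bt^{-2},\qquad E(Z\mid\boP)\in L^q,\qquad f-IR\in L^q .
\]
Put $B_n=\sqrt{n\log n}$ if $I\neq0$, and $B_n=\sqrt n$ if $I=0$. Let $\nu$ be
a probability measure with a $\boP$-measurable density with respect to $\mu$.
Then, under $\nu$, the process $s\mapsto S_{\lfloor ns\rfloor}f/B_n$ converges
in distribution in $D[0,\infty)$ to a Brownian motion, possibly degenerate. If
$I\neq0$, its variance is $bI^2/(1-\kappa)^2$.
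\end{thm}

We will use the martingale central limit theorem in the following form
(\cite[Theorem 7.1.4]{EK86}, see also \cite[Theorem 2.1(i)]{Whi07}). Let
$(M_k)_{k\geq0}$ be integrable martingale differences such that, for every
$s>0$,
\begin{equation}
\label{eq:mclt}
  \frac1{B_n}E\Bigl(\max_{k<ns}|M_k|\Bigr)\to0,\qquad
  \frac1{B_n^2}\sum_{k<ns}M_k^2\to\sigma^2s\quad\text{in probability.}
\end{equation}
Then $s\mapsto B_n^{-1}\sum_{k<\lfloor ns\rfloor}M_k$ converges in
distribution to a Brownian motion of variance $\sigma^2$.

\subsection{Martingale decomposition}

We call $M\in L^1$ a \emph{martingale difference} if it is
$\boF_{-\infty}^0$-measurable and $E(M\mid\boP)=0$. Put
$\lambda=I/(1-\kappa)$.

\begin{lem}
\label{lem:decomposition}
We can write $f=M+\chi-\chi\circ T$, where $M$ is a martingale difference, and
where $M-\lambda Z$ and $\chi-\lambda\kappa R\circ T^{-1}$ belong to $L^2$.
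\end{lem}

\begin{proof}
For $v\in L^1$, set
\[
  P_nv=E(v^*\circ T^n\mid\boP),\qquad
  Q_nv=v^*\circ T^{-n}-E(v^*\circ T^{-n}\mid\boP).
\]
Let $\boG$ be the vector space of those $v$ for which $\norm{P_nv}_1$ and
$\norm{Q_nv}_1$ are exponentially small as $n\to+\infty$. It contains the
martingale differences, for which both sequences vanish when $n\geq d$.

It also contains every approximable function $v$. Indeed, let
$l=\lfloor n/2\rfloor$. Replacing $v$ by $v_l=E(v\mid\boF_{-l}^l)$ changes
$P_nv$ and $Q_nv$ by an exponentially small amount in $L^1$, and $Q_nv_l=0$
for large $n$. The function $w=v_l\circ T^l$ is $\boF_0^\infty$-measurable,
has zero integral, and is bounded in $L^{3/2}$. Apply \eqref{eq:mixing} and
duality to $w1_{|w|\leq t}$, and bound the rest in $L^1$. This gives
$\norm{P_nv_l}_1\leq C\rho^{n-l}t+Ct^{-1/2}$, and we take $t=\rho^{-n/4}$.

Now let $e=E(Z\mid\boP)$ and $D=Z-e$. Then $D$ is a martingale difference.
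Since $Z=(1-\kappa)R+\kappa(R-R\circ T^{-1})$, we have
\begin{equation}
\label{eq:v}
  v:=(f-IR)+\lambda e=f-\lambda D+\lambda\kappa(R-R\circ T^{-1}).
\end{equation}
The first expression shows that $v\in L^q$. The second one shows that
$v\in\boG$, as $R-R\circ T^{-1}$ is approximable. Thus $P_nv$ and $Q_nv$ are
bounded in $L^q$ and exponentially small in $L^1$. By H\"older's inequality,
they are exponentially small in $L^2$. Following Gordin \cite{Gor69}, put
$\chi'=\sum_{n\geq0}P_nv-\sum_{n\geq1}Q_nv\in L^2$. Then
\[
  D':=v^*+\chi'\circ T-\chi'
  =\sum_{n\in\Z}\bigl[E(v^*\circ T^n\mid\boF_{-\infty}^0)
  -E(v^*\circ T^n\mid\boP)\bigr]
\]
is a martingale difference in $L^2$. As $v-v^*$ is the coboundary of an $L^2$
function, we get $v=D'+\chi''-\chi''\circ T$ with $\chi''\in L^2$. By
\eqref{eq:v}, the functions $M=\lambda D+D'$ and
$\chi=\chi''+\lambda\kappa R\circ T^{-1}$ have the required properties.
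\end{proof}

\subsection{The quadratic variation}

The next lemma is the classical weak law by truncation. A similar computation
is made for Gibbs--Markov maps in \cite{LMM25}.

\begin{lem}
\label{lem:lln}
We have $S_n(Z^2)/(n\log n)\to b$ in probability.
\end{lem}

\begin{proof}
Let $t^2=n\sqrt{\log n}$ and $V=Z^21_{|Z|\leq t}$. Since
$n\mu(|Z|>t)\to0$, we may replace $Z^2$ by $V$. Since
$|S_nV-S_nV^*|\leq dt^2=o(n\log n)$, we may then replace $V$ by $V^*$. The
tail of $Z$ gives $\int V\sim2b\log t\sim b\log n$ and $\int V^2=O(t^2)$. The
function $V$ depends only on $\omega_{-1}$ and $\omega_0$. Hence the
Cauchy--Schwarz inequality and \eqref{eq:mixing} yield
\[
  \Var(S_nV^*)\leq Cn\sum_{k\geq0}\min(t^2,\ t^4\rho^k)\leq Cnt^2\log n
  =o\bigl((n\log n)^2\bigr).
\]
We conclude with Chebyshev's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:abstract}}

Approximating $\nu$ in total variation, we may assume that its density is
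bounded and $\boP$-measurable. The functions $M_k=M\circ T^k$, $k\geq0$, are
then martingale differences under $\nu$.

Assume that $I\neq0$. Any function $g$ with $\mu(|g|>t)=O(t^{-2})$ satisfies
\begin{equation}
\label{eq:max}
  \int\max_{0\leq k<n}|g|\circ T^k\dd\mu
  \leq\sqrt n+n\int_{\sqrt n}^\infty\mu(|g|>t)\dd t=O(\sqrt n).
\end{equation}
With $g=\chi$, this shows that the coboundary in
Lemma~\ref{lem:decomposition} is negligible, uniformly for bounded $s$. With
$g=M$, it gives the first condition in \eqref{eq:mclt}. By the triangle
inequality in $\R^n$,
\[
  \Bigl|\sqrt{S_n(M^2)}-|\lambda|\sqrt{S_n(Z^2)}\Bigr|
  \leq\sqrt{S_n\bigl((M-\lambda Z)^2\bigr)},
\]
and the right side is $O(\sqrt n)$ in $L^2$. So Lemma~\ref{lem:lln} gives the
second condition in \eqref{eq:mclt}, with $\sigma^2=\lambda^2b$.

If $I=0$, then $M$ and $\chi$ belong to $L^2$. For these two functions, the
left side of \eqref{eq:max} is therefore $o(\sqrt n)$. The second condition in
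\eqref{eq:mclt} follows from Birkhoff's theorem, with
$\sigma^2=\int M^2\dd\mu$. \qed

\section{Estimate of the conditional expectation in the stadium}
\label{sec:key}

We return to the billiard, with $\kappa=\frac34\log3$ and
$Z=R-\kappa R\circ T^{-1}$. One assumption of Theorem~\ref{thm:abstract}
remains to be checked.

\begin{prop}
\label{prop:key}
The function $E(Z\mid\boP)$ belongs to $L^q$ for every $q<3$.
\end{prop}

In view of \eqref{eq:Z}, we have to show that $Y$ remains almost uniform when
the past is known. We will decompose $\mu$ along curves on which the last $n$
symbols are constant. These curves and their densities are standard pairs in
the sense of Chernov and Dolgopyat, and the treatment of the short ones is
modelled on the classical estimate for the size of unstable manifolds (see
\cite{CM06} for both). No result of that theory is needed.

\subsection{Curves with a given past}

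Fix $n\geq2$. No constant below depends on $n$. In each segment
$\{\alpha=\text{const}\}$ of $X$, consider the maximal open intervals of points
$x$ such that $x,\dots,T^{n-1}x$ are regular. By a \emph{curve} we mean the
image $\boC$ of such an interval under $T^n$. We write
$\alpha_k=\alpha\circ T^k$, and similarly $\beta_k,p_k,A_k,L_k$. A curve is
parametrized by $p_{-n}$, and we give it the measure ${\rm d}p_{-n}$. By
invariance and Fubini's theorem, $\mu$ is an integral of these measures.

The symbols $\omega_{-n},\dots,\omega_{-1}$ are constant on $\boC$, hence so
is
\[
  N=1+R\circ T^{-1} .
\]
By Lemma~\ref{lem:corner}, $\cos\alpha_0=\cos\beta_{-1}$ and
$\cos\alpha_{-1}=\cos\beta_{-2}$ are both $\asymp1/N$. A dot will denote the
absolute value of the derivative with respect to $p_{-n}$, and $[g]$ the
oscillation of a function $g$ on $\boC$.

\begin{lem}
\label{lem:curves}
On every curve, $[\alpha_k]+[p_k]\leq[\beta_k]$ for $-n\leq k\leq-1$, and
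\begin{equation}
\label{eq:sizes}
  [\beta_{-1}]\leq CN^{-2},\qquad
  [\beta_k]\leq C\Lambda^kN^{-3}\quad(-n\leq k\leq-2).
\end{equation}
Moreover, $[\log\dot p_0]\leq CN^{-2}$.
\end{lem}

\begin{proof}
We have $\dot\alpha_{-n}=0$ and $\dot p_{-n}=1$. Since the matrices
\eqref{eq:DT} have nonnegative entries, all coordinates are monotone along
$\boC$, and
\begin{equation}
\label{eq:recurrence}
  \dot\alpha_{k+1}=\dot\beta_k=\dot\alpha_k+A_k\dot p_k,\qquad
  \dot p_{k+1}=\dot p_k+L_k\dot\beta_k .
\end{equation}
Integrating, we get $[\alpha_k]+[p_k]\leq[\beta_k]$ and
$[\beta_k]\leq[p_{k+1}]/\inf L_k$. Now $|p_0|<\cos\alpha_0\leq C/N$, while
$L_{-1}$ and $L_{-2}$ are at least $N/C$ by Lemma~\ref{lem:AL}. This gives
$[\beta_{-1}]\leq CN^{-2}$, and then $[\beta_{-2}]\leq CN^{-3}$. For
$k\leq-3$, property (H) gives
\[
  [\beta_k]=[\alpha_{k+1}]\leq\Lambda^{k+3}\bigl([\alpha_{-2}]+[p_{-2}]\bigr)
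  \leq\Lambda^{k+3}[\beta_{-2}].
\]
This proves \eqref{eq:sizes}.

By \eqref{eq:recurrence}, $\dot p_0$ is a polynomial in the $A_k$ and $L_k$,
with nonnegative coefficients and of degree at most one in each variable.
Comparing its values at two points, monomial by monomial, we obtain
\[
  [\log\dot p_0]\leq\sum_{k=-n}^{-1}\bigl([\log A_k]+[\log L_k]\bigr).
\]
Lemma~\ref{lem:AL} gives $[\log A_k]\leq\int_\boC A_k\dot p_k\leq[\beta_k]$
and $[\log L_k]\leq\frac2\ell[\beta_k]$. By \eqref{eq:sizes}, the sum is at
most $CN^{-2}$.
\end{proof}

\subsection{Full curves and short curves}

We say that a curve is \emph{full} if $(\alpha_0,p_0)$ tends to
$\partial\Omega$ at both of its ends, and \emph{short} otherwise.

\begin{lem}
\label{lem:full}
The average of $Z$ on a full curve is $O(1)$.
\end{lem}

\begin{proof}
Since $|Z|\leq CN$ by \eqref{eq:Z}, we may assume that $N$ is large. Then
$\alpha_0$ has constant sign on the curve, and
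$\dot p_0\geq L_{-1}\dot\alpha_0>\dot\alpha_0$. The functions
$p_0\pm\cos\alpha_0$ are thus strictly monotone. So one end of the curve lies
on $\{p=\cos\alpha\}$, and the other one on $\{p=-\cos\alpha\}$.

Let $\zeta\asymp1/N$ be the value of $\cos\alpha_0$ at some point of the
curve. By \eqref{eq:sizes}, $\cos\alpha_0=\zeta(1+O(1/N))$ on the whole curve.
Hence the parameter $y=p_0\sgn(\alpha_0)/\zeta$ ranges over an interval with
endpoints $\pm1+O(1/N)$, and
\[
  Y=y+O(1/N),\qquad U=\frac{\ell}{2\zeta}+O(1).
\]
By the last assertion of Lemma~\ref{lem:curves}, the normalized measure on the
curve has density $\frac12+O(1/N)$ with respect to $y$. Since $a$ is Lipschitz
and $\kappa=\frac12\int_{-1}^1a(y)\dd y$, the average of $a(Y)-\kappa$ is
$O(1/N)$. The result follows from \eqref{eq:Z}.
\end{proof}

\begin{lem}
\label{lem:short}
There is a set $B\subset X$, independent of $n$, which contains all the short
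curves and satisfies $\mu(B\cap\{N>t\})=O(t^{-3})$.
\end{lem}

\begin{proof}
Let $g=\min(\cos\alpha,\cos\beta)-|p|$. This function measures how close the
entry and exit points are to $\partial\Omega$. At each end of a curve, one of
the crossings tends to $\partial\Omega$, by maximality and
Paragraph~\ref{par:shears}. For a short curve, there is an end where this
crossing is not $(\alpha_0,p_0)$. At this end, $g\circ T^k$ tends to $0$ for
some $k\in[-n,-1]$. On the whole curve, we then have
$g\circ T^k\leq[g\circ T^k]\leq2[\beta_k]$. By \eqref{eq:sizes}, the curve is
contained in
\[
  B=\{g\circ T^{-1}\leq CN^{-2}\}\ \cup\
  \bigcup_{k\leq-2}\{g\circ T^k\leq C\Lambda^kN^{-3}\}.
\]
Under $\mu$, every entry point and every exit point is uniformly distributed
in $\Omega$. In particular $\mu(g\circ T^k\leq\epsilon)\leq C\epsilon$, so the
sets with $k\leq-2$ contribute $O(t^{-3})$ in total to $\mu(B\cap\{N>t\})$. On
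the first set, if $N>t$, one of the points $(\alpha_{-1},p_{-1})$ and
$(\beta_{-1},p_{-1})$ belongs to
\[
  \{(\alpha,p)\in\Omega\ :\ \cos\alpha\leq C/t,\ \ \cos\alpha-|p|\leq
  C/t^2\}.
\]
The area of this region is $O(t^{-3})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By the two lemmas and the bound $|Z|\leq CN$, every curve satisfies
$\bigl|\int_\boC Z\bigr|\leq C\int_\boC(1+N1_B)$. A bounded function $v$ of
$\omega_{-n},\dots,\omega_{-1}$ is constant on each curve. Integrating over
the curves, we get
\[
  \Bigl|\int vZ\dd\mu\Bigr|\leq C\int|v|\,(1+N1_B)\dd\mu .
\]
By duality, $\norm{E(Z\mid\boF_{-n}^{-1})}_q\leq C\norm{1+N1_B}_q$. The right
side does not depend on $n$, and it is finite for $1\leq q<3$ by
Lemma~\ref{lem:short}. We let $n\to\infty$, using martingale convergence and
Fatou's lemma.
\end{proof}

\section{Proof of the main theorems}
\label{sec:proof}

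By Proposition~\ref{prop:mixing}, Corollary~\ref{cor:tails},
Lemma~\ref{lem:f} and Proposition~\ref{prop:key}, the induced observable $f$
satisfies the assumptions of Theorem~\ref{thm:abstract}, with
$\kappa=\frac34\log3$ and $b=(1-\kappa^2)\ell^2/8$. It remains to make the
usual change of time from $T$ to $T_0$.

For $x\in X_0$, let $h(x)\geq1$ be the first positive time at which the orbit
of $x$ is in $X$, and let $x'=T_0^{h(x)}x$. The points $x$ with a given image
$x'$ form the excursion from $T^{-1}x'$ to $x'$. So, if $x$ has law $\mu_0$,
then $x'$ has law
\[
  {\rm d}\nu=\mu_0(X)\,\phi\circ T^{-1}\dd\mu .
\]
This density is $\boP$-measurable. By Theorem~\ref{thm:abstract}, the process
$W_n(s)=S_{\lfloor ns\rfloor}f(x')/B_n$ converges in distribution to a
Brownian motion $W$.

Let $k_n(x)$ be the number of visits of the orbit to $X$ at times
$1,\dots,n$. The sum $S_{k_n(x)}f(x')$ is the sum of $f_0(T_0^kx)$ over
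$h(x)\leq k<n+h(T_0^nx)$. Therefore
\begin{equation}
\label{eq:time}
  \Bigl|\frac1{B_n}\sum_{k=0}^{n-1}f_0\circ T_0^k-W_n(k_n/n)\Bigr|
  \leq\frac{\norm{f_0}_\infty}{B_n}\,(h+h\circ T_0^n).
\end{equation}
The right side tends to $0$ in probability, since $\mu_0$ is invariant. By
Birkhoff's theorem, $k_n/n\to\mu_0(X)$ almost surely. As $W$ has continuous
paths, $W_n(k_n/n)$ converges in distribution to the centered Gaussian
variable $W(\mu_0(X))$. When $I=0$, this proves Theorem~\ref{main2}. When
$I\neq0$, \eqref{eq:muX} shows that the variance of the limit is
\[
  \mu_0(X)\,\frac{bI^2}{(1-\kappa)^2}
  =\frac2{\pi+\ell}\cdot\frac{1+\kappa}{1-\kappa}\cdot\frac{\ell^2I^2}8
  =\frac{4+3\log3}{4-3\log3}\cdot\frac{\ell^2I^2}{4(\pi+\ell)}=c .
\]
This proves the first assertion of Theorem~\ref{main}.

For the second one, note that
$\max_{k\leq n}h(T_0^kx)\leq h(x)+\max_{k<n}\phi(T^kx')$. By \eqref{eq:max}
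with $g=\phi$, and since $\nu\ll\mu$, this is $o(B_n)$ in probability. The
comparison leading to \eqref{eq:time} is thus uniform over the times
$\lfloor ns\rfloor$, $s\in[0,1]$. Moreover,
$k_{\lfloor ns\rfloor}/n\to\mu_0(X)s$ uniformly on $[0,1]$, almost surely.
Hence the process
$s\mapsto B_n^{-1}\sum_{k<\lfloor ns\rfloor}f_0\circ T_0^k$ converges to
$s\mapsto W(\mu_0(X)s)$, a Brownian motion of variance $c$. \qed

\end{document}
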